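\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\hat{h}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Local heights and Bremner's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrison--Mudgal--Schmidt proved that an arithmetic progression, a geometric progression or a sequence of consecutive squares among the $x$- or $y$-coordinates of the rational points of an elliptic curve of rank $r$ has at most $C^{1+r}$ terms, with $C$ absolute and effective. We give a short proof of this theorem which uses no form of Mordell--Lang and no Diophantine approximation beyond the pigeonhole principle. It needs only the Mordell--Weil theorem and the textbook theory of canonical and local heights.
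\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The group law on an elliptic curve has little to do with adding or multiplying coordinates. One therefore expects the coordinates of a group of small rank to contain only short additive or multiplicative patterns. Bremner \cite{Bremner} predicted this for arithmetic progressions, and Bremner--Silverman--Tzanakis \cite{BST} established a special case. The purpose of this paper is to prove by classical means the following general form of the prediction, which is due to Harrison--Mudgal--Schmidt \cite[Theorem 1.1]{HMS}.

Throughout, $E$ is an elliptic curve with equation
\[ y^2=f(x)=x^3+ax+b,\qquad a,b\in\Q, \]
and $r$ is the rank of $E(\Q)$. We write $X$ and $Y$ for the sets of $x$-coordinates and $y$-coordinates of the points of $E(\Q)\setminus\{O\}$.

\begin{theorem}\label{main}
Let $A$ be an arithmetic progression, a geometric progression, or a set $\{u^2,(u+d)^2,\dots,(u+ld)^2\}$ with $u,d\in\Q$ and $l\in\mathbb{N}$. Suppose that $A\subseteq X$ or $A\subseteq Y$. Then
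\[ |A|\leq C^{1+r}, \]
where $C\geq 1$ is an absolute, effectively computable constant.
\end{theorem}

The proof in \cite{HMS} rests on the uniform Mordell--Lang theorem of David--Philippon \cite{DP}. For arithmetic progressions, Garcia-Fritz and Pasten \cite{GFP} had earlier obtained such a bound with $C$ depending on the $j$-invariant. They explain in \cite{GFPnote} that the theorem of Gao--Ge--K\"uhne \cite{GGK} removes this dependence, and they also deduce directly from \cite{DGH} the weaker statement that bounded ranks imply bounded lengths. The shortest deduction that we know of for arithmetic and geometric progressions is in their paper \cite{GFPpatterns}, which builds on \cite{GFPinter}: consecutive terms give points on a curve in $E\times E$, and these are counted by \cite{GGK}. In each of these arguments the counting is done by a quantitative Mordell--Lang theorem, and so ultimately by Vojta's method together with a Bogomolov-type estimate.

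The work closest to ours in method is that of Choi \cite{Choi}, who treats generalised arithmetic progressions in $X$ by gap principles and sphere packing. The constant there depends on $E$, and becomes uniform if one assumes Lang's conjectural lower bound for the canonical height. We also combine a gap principle with sphere packing, but our gap principle is unconditionally uniform in $E$, and it covers both coordinates and all three patterns at once.

To describe it, let $\Delta$ and $j$ be the discriminant and the $j$-invariant of $E$, and put
\[ w=\frac{(2y)^4}{\Delta}=\frac{16f(x)^2}{\Delta},\qquad W=\{w(P):P\in E(\Q)\setminus\{O\}\}. \]
Along any of the patterns in Theorem \ref{main}, the values of $w$ are the values of a polynomial $F\in\Q[t]$ of degree at most $12$, taken at consecutive integers or at consecutive powers of a rational number. For a place $v$ of $\Q$, let $|F|_v$ be the largest $v$-adic absolute value of a coefficient of $F$, and define
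\[ H(F)=\sum_v\log\max\{1,|j|_v,|F|_v\}. \]
Theorem \ref{main} will follow quickly from the next result, in which $h$ is the logarithmic Weil height.

\begin{theorem}\label{count}
There are absolute, effectively computable constants $C_1,C_2\geq1$ such that, for every non-constant $F\in\Q[t]$ of degree at most $12$, the set
\[ \mathcal{T}(F)=\{t\in\Q: F(t)\in W \text{ and } C_1(1+h(t))\leq H(F)\} \]
has at most $C_2^{1+r}$ elements.
\end{theorem}

The points of $E(\Q)$ arising from $\mathcal{T}(F)$ have canonical height $O(H(F))$. We show that among any $3000$ of them there are two whose difference has height $\gg H(F)$, and we do this one place at a time. By Lagrange interpolation, $|w|_v$ is close to $|F|_v$ at all but twelve of the points. If $|F|_v$ is large, these points are $v$-adically close to $O$, and so are their differences. If $|j|_v$ is large, the local height contains a Bernoulli polynomial in the Tate parameter, which may be negative. The key observation is that, by the duplication formula, the value of $|w(P)|_v$ leaves essentially three positions for $2P$ on the circle on which this polynomial lives. Points which cluster in this way make a positive contribution on average.

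The tools are all well known. Counting points by separating them in the Mordell--Weil lattice goes back to Mumford \cite{Mumford}; for integral points on elliptic curves see Silverman \cite{Sil87} and Helfgott--Venkatesh \cite{HV}. Averaging local heights over differences and expanding the Bernoulli polynomial in a Fourier series is the method of Hindry--Silverman \cite{HS88,HS90}, see also Petsche \cite{Petsche}. Local lower bounds which add up to the height of the parameters appear, for a different problem, in work of DeMarco--Krieger--Ye \cite{DKY}. We are concerned only with Theorem \ref{main}, and we do not reprove the sum-product estimates of \cite{HMS} or its results on finite rank groups over $\C$.

\subsection*{Outline}
In \S\ref{setup} we collect the standard facts about heights. The gap principle is proved in \S\ref{gapsec}, and Theorems \ref{main} and \ref{count} are deduced in \S\ref{proofs}.

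\subsection*{Notation}
All constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute and effectively computable. The absolute values $|\cdot|_v$ on $\Q$ are the usual ones, extended to finite extensions of $\Q_v$ when needed. We set $\eps_\infty=1$, and $\eps_v=0$ for finite $v$, so that an error $O(\eps_v)$ vanishes at every finite place. We write $\log^+ s=\log\max\{1,s\}$, and $\|\theta\|$ for the distance from $\theta$ to $0$ in $\R/\Z$.

\section{Setup}\label{setup}

\subsection{The canonical height}
Let $h$ be the absolute logarithmic Weil height on $\mathbb{P}^1(\overline{\Q})$, and let $\hh(P)=\frac12\lim_{k\to\infty}4^{-k}h(x(2^kP))$. The function $\hh$ induces a positive definite quadratic form on $E(\Q)\otimes\R\cong\R^r$, see \cite[\S VIII.9]{AEC}. A crude upper bound for it will suffice.

\begin{lemma}\label{upper}
For $P\in E(\Q)\setminus\{O\}$ we have $\hh(P)\ll 1+h(j)+h(w(P))$.
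\end{lemma}

\begin{proof}
Call the right hand side $M$. A substitution $(x,y)\mapsto(c^2x,c^3y)$ with $c\in\overline{\Q}^{\,*}$ preserves $\hh$, $j$ and $w$. Working over $\overline{\Q}$, we may thus assume that $\Delta=1$. Then
\[ j=-(48a)^3=1728+(864b)^2\quad\text{and}\quad w=(2y)^4, \]
so $a$, $b$ and $y(P)$ have height $O(M)$. The same holds for $x(P)$, which is a root of $x^3+ax+b-y(P)^2$. For any point $Q$, the coordinate $x(2Q)$ is a rational function of degree $4$ in $x(Q)$ whose coefficients are fixed polynomials in $a,b$. Hence $h(x(2Q))\leq4h(x(Q))+O(M)$, and iterating this gives $\hh(P)\ll M$.
\end{proof}

\subsection{Local heights}
For each place $v$, let $\lambda_v$ be the N\'eron local height on $E$, normalised as in \cite[Chapter VI]{ATAEC}. It is an even function, and it is unaffected by a finite extension of $\Q_v$ or a change of Weierstrass equation. By \cite[Theorems VI.1.1 and VI.2.1]{ATAEC}, for $P\in E(\Q)$ we have
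\begin{align}
\hh(P)&=\sum_v\lambda_v(P) &&(P\neq O),\label{sum}\\
\log|w(P)|_v&=16\lambda_v(P)-4\lambda_v(2P) &&(2P\neq O).\label{dup}
\end{align}
The explicit formulae for $\lambda_v$ involve the periodic Bernoulli polynomial
\begin{equation}\label{fourier}
B(\theta)=\|\theta\|^2-\|\theta\|+\frac16=\sum_{k\geq1}\frac{\cos(2\pi k\theta)}{\pi^2k^2}.
\end{equation}
The next lemma restates these formulae, due to N\'eron and Tate, in a form common to all places. The function $\iota$ measures proximity to $O$.

\begin{lemma}\label{tate}
For every place $v$ there are a number $\ell\geq0$ with $\ell=\log^+|j|_v+O(\eps_v)$, a homomorphism $\alpha:E(\Q)\to\R/\Z$, and a function $\iota:E(\Q)\to[0,\infty]$ which is infinite exactly at $O$, such that for all $P,Q\in E(\Q)$ the following hold.
\begin{enumerate}
\item[(a)] If $P\neq O$, then $\lambda_v(P)=\frac{\ell}{2}B(\alpha(P))+\iota(P)+O(\eps_v)$.
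\item[(b)] We have $\iota(P\pm Q)\geq\min\{\iota(P),\iota(Q)\}-\eps_v$.
\item[(c)] If $\iota(P)>0$, then $\ell\,\|\alpha(P)\|\leq\eps_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $v$ is finite and $|j|_v\leq1$. Over a finite extension of $\Q_v$, the curve has an equation with good reduction, in coordinates $x',y'$ say, and then $\lambda_v=\frac12\log^+|x'|_v$; see \cite[Proposition VII.5.5]{AEC} and \cite[Theorem VI.4.1]{ATAEC}. Take $\ell=0$, $\alpha=0$ and $\iota=\lambda_v$. For $s>0$, the condition $\iota\geq s$ defines the subgroup $|x'/y'|_v\leq e^{-s}$ of the formal group \cite[Proposition VII.2.2]{AEC}. This gives (b), while (a) and (c) are immediate.

In the remaining cases there is a uniformisation $E(k)\cong k^*/q^{\Z}$ over a finite extension $k$ of $\Q_v$. For finite $v$ it is Tate's, and $|q|_v=|j|_v^{-1}$ \cite[Theorems V.3.1 and V.5.3]{ATAEC}. For $v=\infty$ we take $k=\C$ and $q=e^{2\pi i\tau}$ with $\tau$ in the standard fundamental domain, so that $|q|\leq e^{-\pi\sqrt3}$ and $j=q^{-1}+O(1)$. Represent $P$ by $\xi\in k^*$ with $|q|_v<|\xi|_v\leq1$, and put
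\[ \ell=-\log|q|_v,\qquad \alpha(P)=\frac{\log|\xi|_v}{\log|q|_v}\bmod 1. \]
Then $\ell=\log^+|j|_v+O(\eps_v)$, and \cite[Theorems VI.3.4 and VI.4.2]{ATAEC} state that for $P\neq O$,
\begin{equation}\label{qformula}
\lambda_v(P)=\frac{\ell}{2}B(\alpha(P))-\log|1-\xi|_v-\sum_{m\geq1}\log\bigl|(1-q^m\xi)(1-q^m\xi^{-1})\bigr|_v.
\end{equation}

If $v$ is finite, the series vanishes and we take $\iota(P)=-\log|1-\xi|_v$. For $s>0$, the condition $|1-\xi|_v\leq e^{-s}$ defines a subgroup of $\{\xi:|\xi|_v=1\}$, which gives (b) and (c).

If $v=\infty$, let $\rho(P)$ be the least value of $|z|$ for which $e^z$ represents $P$, and take $\iota=\log^+(1/\rho)$. Now (b) and (c) follow from $\rho(P\pm Q)\leq\rho(P)+\rho(Q)$ and $\ell\,\|\alpha(P)\|\leq\rho(P)$. For (a), after replacing $P$ by $-P$ if necessary, we may assume that $|q|^{1/2}\leq|\xi|\leq1$. The series in \eqref{qformula} is then $O(1)$. Every logarithm of $q^m\xi$ with $m\neq0$ has modulus at least $\ell/2>1$. Hence, with the principal branch of the logarithm,
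\[ e^{-\iota(P)}=\min\{1,|\log\xi|\}\asymp|1-\xi|, \]
and (a) follows.
\end{proof}

From the first expression in \eqref{fourier} one checks that $4B(\theta)-B(2\theta)=\frac12-2\|\theta\|$. Substituting Lemma \ref{tate}(a) into \eqref{dup}, we obtain for $2P\neq O$ the identity
\begin{equation}\label{key}
\log|w(P)|_v=\ell-4\ell\,\|\alpha(P)\|+16\,\iota(P)-4\,\iota(2P)+O(\eps_v).
\end{equation}

\section{A uniform gap principle}\label{gapsec}

From now on we fix $n=3000$. This section is devoted to the following inequality.

\begin{proposition}\label{gap}
There is an absolute, effectively computable constant $C_0\geq1$ for which the following holds. Let $F\in\Q[t]$ have degree at most $12$, and let $T\geq1$. Let $t_1,\dots,t_n$ be rational numbers of height $h(t_i)\leq T$ at which $F$ takes distinct values, and let $P_1,\dots,P_n\in E(\Q)\setminus\{O\}$ satisfy $w(P_i)=F(t_i)$. Then
\[ \sum_{i\neq k}\hh(P_i-P_k)\geq H(F)-C_0T. \]
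\end{proposition}

Here and below, such sums run over ordered pairs. We first prove a local version.

\begin{lemma}\label{local}
Let $v$ be a place, let $L\in\R$ and let $\eta\geq\eps_v$. Let $S\subseteq E(\Q)\setminus\{O\}$ be a set of $n$ points, all but at most $12$ of which satisfy
\begin{equation}\label{typical}
e^{L-\eta}\leq|w(P)|_v\leq e^{L+\eta}.
\end{equation}
Then
\[ \sum_{P,Q\in S,\ P\neq Q}\lambda_v(P-Q)\geq\max\{\log^+|j|_v,L\}-O(\eta). \]
\end{lemma}

\begin{proof}
Let $\ell,\alpha,\iota$ be as in Lemma \ref{tate}, and set
\[ \Sigma_1=\sum_{P\neq Q}\iota(P-Q),\qquad \Sigma_2=\sum_{P\neq Q}B(\alpha(P)-\alpha(Q)). \]
By part (a) of that lemma, it is enough to show that
\begin{equation}\label{two}
\Sigma_1\geq\max\{0,L-\ell\}-O(\eta)\quad\text{and}\quad \frac{\ell}{2}\,\Sigma_2\geq\ell-O(\eta).
\end{equation}
Let $S'$ be the set of points of $S$ satisfying \eqref{typical}. These have $w(P)\neq0$, so $2P\neq O$ and \eqref{key} applies to them.

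For $P\in S'$, identity \eqref{key} gives $16\,\iota(P)\geq L-\ell-O(\eta)$. By (b), we then have $16\,\iota(P-Q)\geq L-\ell-O(\eta)$ for all distinct $P,Q\in S'$. There are more than $16$ such pairs, and every term of $\Sigma_1$ is non-negative. This proves the first inequality in \eqref{two}.

For the second, the Fourier expansion \eqref{fourier} and $B(0)=1/6$ give
\begin{equation}\label{positive}
\Sigma_2=-\frac n6+\sum_{k\geq1}\frac{1}{\pi^2k^2}\Bigl|\sum_{P\in S}e^{2\pi ik\alpha(P)}\Bigr|^2.
\end{equation}
Let $K$ be a large absolute constant, to be chosen below. If $\ell\leq K\eta$, then the bound $\Sigma_2\geq-n/6$ already suffices. So assume that $\ell>K\eta$, put $\beta=(\ell-L)/(2\ell)$, and let $P\in S'$. If $\iota(2P)>0$, then $\|2\alpha(P)\|\leq1/K$ by (c). If $\iota(2P)=0$, then $\iota(P)\leq\eps_v$ by (b), and \eqref{key} gives $2\|\alpha(P)\|=\beta+O(1/K)$. In both cases,
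\[ 2\alpha(P)\ \text{lies within $O(1/K)$ of one of the points}\ 0,\ \beta,\ -\beta\ \text{of}\ \R/\Z, \]
where the implied constant does not depend on $K$.

By the pigeonhole principle there is an integer $1\leq m\leq6$ with $\|m\beta\|\leq1/7$. Taking $K$ large enough, we get $\|2m\alpha(P)\|\leq1/6$ for all $P\in S'$, and therefore
\[ \operatorname{Re}\sum_{P\in S}e^{2\pi i\cdot 2m\alpha(P)}\geq\frac{n-12}{2}-12\geq1000. \]
Keeping only the term $k=2m\leq12$ of the series in \eqref{positive}, we find that
\[ \Sigma_2\geq-500+\frac{1000^2}{144\pi^2}>2. \]
This proves the second inequality in \eqref{two}.
\end{proof}

It remains to verify \eqref{typical} for the values of a polynomial, and to sum over the places.

\begin{proof}[Proof of Proposition \ref{gap}]
As the values $F(t_i)$ are distinct, so are the numbers $t_i$ and the points $P_i$, and $F\neq0$. For each place $v$, put
\[ \eta_v=\eps_v+\sum_i\log^+|t_i|_v+\sum_{i\neq k}\log^+\frac{1}{|t_i-t_k|_v}. \]
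Since $h(1/(t_i-t_k))=h(t_i-t_k)\leq2T+\log2$, we have $\sum_v\eta_v\ll T$.

Fix $v$. The triangle inequality gives $|F(t_i)|_v\leq e^{O(\eta_v)}|F|_v$ for every $i$. In the other direction, let $I$ consist of $13$ indices at which $|F(t_i)|_v$ is smallest. Lagrange's formula
\[ F(t)=\sum_{i\in I}F(t_i)\prod_{k\in I\setminus\{i\}}\frac{t-t_k}{t_i-t_k} \]
shows that $|F|_v\leq e^{O(\eta_v)}\max_{i\in I}|F(t_i)|_v$. Thus
\[ \log|w(P_i)|_v=\log|F|_v+O(\eta_v) \]
for all but at most $12$ indices $i$. We apply Lemma \ref{local} with $L=\log|F|_v$ and with $\eta$ an absolute constant multiple of $\eta_v$, and obtain
\[ \sum_{i\neq k}\lambda_v(P_i-P_k)\geq\log\max\{1,|j|_v,|F|_v\}-O(\eta_v). \]
The proposition follows on summing over $v$ and using \eqref{sum}.
\end{proof}

\section{Proofs of main results}\label{proofs}

We first show that Theorem \ref{count} implies Theorem \ref{main}. The point is that a long pattern, read from the appropriate end, has large $H(F)$.

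\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat finite $A$ with $|A|\geq3$. Then $A=\{G(t_0),\dots,G(t_N)\}$ for some $N\geq2$, where either
\begin{enumerate}
\item[(i)] $t_i=i$, and $G(t)$ is $u+dt$ or $(u+dt)^2$, with $u\in\Q$ and $d\in\Q^*$; or
\item[(ii)] $t_i=\gamma^i$ and $G(t)=ut$, with $u\in\Q^*$ and $\gamma\in\Q\setminus\{0,1,-1\}$.
\end{enumerate}
Put $F=16f(G)^2/\Delta$ if $A\subseteq X$, and $F=16G^4/\Delta$ otherwise. Then
\[ F(t)=c_mt^m+\dots+c_0\in\Q[t],\qquad c_m\neq0,\quad 1\leq m\leq12, \]
and $F(t_i)\in W$ for $0\leq i\leq N$.

In case (i), reversing the sequence replaces $F(t)$ by $F(N-t)$, and hence $c_{m-1}/c_m$ by $-mN-c_{m-1}/c_m$. We may therefore assume that $|c_{m-1}/c_m|\geq N/2$. By the product formula,
\[ H(F)\geq h(c_{m-1}/c_m)\geq\log(N/2). \]
So $\mathcal{T}(F)$ contains every integer $t$ with $1\leq t\leq e^{-1}(N/2)^{1/C_1}$, and Theorem \ref{count} yields
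\[ N\leq2\bigl(2eC_2^{1+r}\bigr)^{C_1}. \]

In case (ii), reversing the sequence replaces $\gamma$ by $\gamma^{-1}$ and $F(t)$ by $F(\gamma^Nt)$, and hence $c_m$ by $c_m\gamma^{mN}$. Since $h(c_m)+h(c_m\gamma^{mN})\geq mNh(\gamma)$ and $h(\gamma^{-1})=h(\gamma)$, we may assume that
\[ H(F)\geq h(c_m)\geq Nh(\gamma)/2. \]
As $h(\gamma)\geq\log2>1/2$, we have $1+h(\gamma^i)\leq3ih(\gamma)$ for $i\geq1$. So $\mathcal{T}(F)$ contains the distinct numbers $\gamma^i$ with $1\leq i\leq N/(6C_1)$, and Theorem \ref{count} yields
\[ N\leq12C_1C_2^{1+r}. \]
In both cases $|A|\leq N+1\leq C^{1+r}$, with $C$ absolute and effectively computable.
\end{proof}

Finally, we derive Theorem \ref{count} from Lemma \ref{upper} and Proposition \ref{gap}.

\begin{proof}[Proof of Theorem \ref{count}]
Take $C_1=2C_0$, and write $H=H(F)$ and $T=H/C_1$. We may assume that $\mathcal{T}(F)$ is non-empty, so that $H\geq T\geq1$. The set $\mathcal{T}(F)$ is finite, because its elements have height at most $T$. Choose a subset $\mathcal{T}'$ of size at least $|\mathcal{T}(F)|/12$ on which $F$ is injective, and for each $t\in\mathcal{T}'$ choose $P_t\in E(\Q)\setminus\{O\}$ with $w(P_t)=F(t)$. We have
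\[ h(j)\leq H\quad\text{and}\quad h(F(t))\leq H+12h(t)+\log13\ll H. \]
By Lemma \ref{upper}, there is thus an absolute, effectively computable constant $C_3$ such that $\hh(P_t)\leq C_3H$ for all $t\in\mathcal{T}'$.

Give $E(\Q)\otimes\R\cong\R^r$ the Euclidean norm $\hh^{1/2}$. The images of the points $P_t$ lie in a ball of radius $R=(C_3H)^{1/2}$. Put $\delta=H^{1/2}/(4n)$. By comparing volumes, a maximal $\delta$-separated subset of this ball has at most $(1+2R/\delta)^r$ elements, and the balls of radius $\delta$ around these elements cover it. Suppose that one of the small balls contained the image of $P_t$ for $n$ different values $t_1,\dots,t_n\in\mathcal{T}'$. Proposition \ref{gap} would then give
\[ \frac H2=H-C_0T\leq\sum_{i\neq k}\hh(P_{t_i}-P_{t_k})\leq n^2(2\delta)^2=\frac H4, \]
which is impossible. Hence
\[ |\mathcal{T}(F)|\leq12|\mathcal{T}'|\leq12n\bigl(1+8nC_3^{1/2}\bigr)^r, \]
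and we may take $C_2=\max\{12n,\,1+8nC_3^{1/2}\}$.
\end{proof}

\end{document}
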